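\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}^{(k)}}
\def\G{\mathcal{G}^{(k)}}
\def\M{\mathcal{M}^{(k)}}
\def\St{\mathcal{S}^{(k)}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Bijections for tuples of non-crossing lattice paths\\ in a half-plane and in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Proctor, there are as many $k$-tuples of non-crossing Dyck path prefixes as $k$-tuples of non-crossing Grand Dyck paths of the same length. Elizalde proved this bijectively for $k=2$, deducing it from a finer correspondence with prescribed endpoints. Two bijections for Proctor's theorem with arbitrary $k$ have been found since.

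We extend Elizalde's finer correspondence to all $k$ and all endpoints. We then show bijectively that Proctor's equality remains true, for every $k$, when the paths are confined to a strip. This is a special case of a symmetry in four parameters, which generalizes results of Cigler and Dershowitz on single paths and produces a large family of posets with equal order polynomials. For the original equality we give a bijection that only matches and flips steps, and another one that preserves the total number of peaks. The latter proves, for the rectangle and the trapezoid, a conjecture of Hopkins on down-degrees.
\end{abstract}

\section{Introduction}

All paths in this paper have steps $U=(1,1)$ and $D=(1,-1)$. Unless we say otherwise, they have $n$ steps and start at the origin. We regard a path $P$ as a piecewise linear function on $[0,n]$, write $h(P)=P(n)$ for its ending height, and compare paths pointwise. A tuple $(P_1,\dots,P_k)$ is {\em nested}, or {\em non-crossing}, if $P_1\ge\dots\ge P_k$.

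Let $\P_n$ be the set of nested $k$-tuples with $P_k\ge0$. For $0\le s\le n$ with $s\equiv n\pmod 2$, let $\P_{n,\ge s}$ be the subset where $h(P_k)\ge s$, and let $\G_{n,s}$ be the set of nested $k$-tuples whose paths all end at height $s$. A theorem of Proctor~\cite{Proctor} on plane partitions says that
\begin{equation}\label{eq:proctor}
|\P_{n,\ge s}|=|\G_{n,s}|.
\end{equation}
When $s$ is the remainder $\delta_n$ of $n$ modulo $2$, the left side counts tuples of Dyck path prefixes and the right side counts tuples of Grand Dyck paths.

The case $k=1$ has a folklore proof. Match the $U$s and $D$s of a path as opening and closing parentheses. The unmatched $D$s are the steps that reach a new minimum, and they precede the unmatched $U$s. To {\em flip} a step is to replace $U$ by $D$ or $D$ by $U$. Flipping the leftmost $(h(P)-s)/2$ unmatched $U$s of $P$ gives a bijection $\xi:\mathcal{P}^{(1)}_{n,\ge s}\to\mathcal{G}^{(1)}_{n,s}$, whose inverse flips all the unmatched $D$s.

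Elizalde~\cite{Eli} settled the case $k=2$. His main theorem gives, for $i\ge j\ge0$, a bijection between
\begin{itemize}
\item pairs with $-P\le Q\le P$, $h(P)=i+j$ and $h(Q)=i-j$, and
\item pairs with $P\ge Q\ge0$ and $h(P)\ge i+j\ge h(Q)\ge i-j$.
\end{itemize}
He asked for a bijective proof of~\eqref{eq:proctor} when $k\ge3$. One was found by Hamaker, Patrias, Pechenik and Williams~\cite{HPPW}, using $K$-theoretic jeu de taquin, and a piecewise linear one was later given by Johnson and Liu~\cite{JL}. Both operate on plane partitions, and they concern~\eqref{eq:proctor} rather than Elizalde's finer statement.

The case $k=1$ has also been extended in another direction. Cigler~\cite{Cigler} showed that, in the strip $0\le y\le L$, the paths that start at the bottom and end anywhere are equinumerous with those that start and end in the middle. Gu and Prodinger~\cite{GP} gave a bijection, and Dershowitz~\cite{Der} generalized the result to other endpoints.

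In this paper we bring these two directions together. For integers $0\le a,b\le L$, define the {\em window}
$$I(a,b)=\{|a-b|,\ |a-b|+2,\ \dots,\ \min(a+b,\,2L-a-b)\},$$
and note that $I(0,b)=\{b\}$. Let $\St_{n,L}(a,b;c,d)$ be the set of nested $k$-tuples of paths in the strip $0\le y\le L$, each starting at a height in $I(a,b)$ and ending at a height in $I(c,d)$. We prove bijectively that, for all $k$, $n$ and $L$,
\begin{equation}\label{eq:main}
|\St_{n,L}(a,b;c,d)|\ \text{ is a symmetric function of }a,b,c,d
\end{equation}
(Theorem~\ref{thm:strip}). Proctor's theorem and the results of Cigler and Dershowitz are special cases. We also extend Elizalde's main theorem to all $k$ (Theorem~\ref{thm:phi}), extend $\xi$ to all $k$ (Theorem~\ref{thm:xi}), and refine~\eqref{eq:proctor} by the number of peaks (Theorem~\ref{thm:peaks}).

Section~\ref{sec:bij} describes the bijections, and Section~\ref{sec:walks} restates them for walks. In Section~\ref{sec:related} we draw consequences for posets and explain which ingredients come from earlier work. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists what remains open.

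\section{The bijections for tuples of nested paths}\label{sec:bij}

Following~\cite{Eli}, we call $(P-Q)/2$ the {\em disagreement path} of $P$ and $Q$. Its horizontal steps are ignored when matching. Consider the following moves on a $k$-tuple of paths, which need not be nested.
\begin{itemize}
\item For $1\le i<k$, the move $E_i$ flips the steps of both $P_i$ and $P_{i+1}$ in the positions of the unmatched $D$s of $(P_i-P_{i+1})/2$.
\item The move $E_k$ flips the unmatched $D$s of $P_k$.
\item For $1\le i\le k$, the move $F_i^r$ is defined like $E_i$, but it uses the leftmost $r$ unmatched $U$s instead of the unmatched $D$s.
\end{itemize}

\subsection{The bijection $\varphi$ for arbitrary endpoints}

Let $k\ge2$, and let $\mu\in\Z^k$ satisfy $\mu_1\ge\dots\ge\mu_{k-1}\ge|\mu_k|$ and $\mu_i\equiv n\pmod2$ for all $i$. Define
\begin{align*}
\M_{n;\mu}&=\{(P_1,\dots,P_k):P_1\ge\dots\ge P_{k-1}\ge|P_k|,\ h(P_i)=\mu_i\text{ for all }i\},\\
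\P_{n;\mu}&=\{(P_1,\dots,P_k)\in\P_n:h(P_1)\ge\mu_1\ge h(P_2)\ge\dots\ge\mu_{k-1}\ge h(P_k)\ge|\mu_k|\}.
\end{align*}

\begin{definition}
The image under $\varphi$ of a tuple in $\M_{n;\mu}$ is obtained in two steps.
\begin{enumerate}
\item Flip every step of $P_k$ whose endpoint has negative height.
\item Apply $E_{k-1},E_{k-2},\dots,E_1$, in this order.
\end{enumerate}
\end{definition}

For example, $\varphi(UUDD,UUDD,DDUU)=(UUDU,UUDD,UUDD)$.

\begin{theorem}\label{thm:phi}
For all $k\ge2$ and all $\mu$ as above, $\varphi$ is a bijection from $\M_{n;\mu}$ to $\P_{n;\mu}$.
\end{theorem}

For $k=2$ and $\mu=(i+j,i-j)$, the sets and the map are those of~\cite[Theorem 1]{Eli}.

\subsection{The bijection $\xi_k:\P_{n,\ge s}\to\G_{n,s}$}

\begin{definition}
Given $(P_1,\dots,P_k)\in\P_{n,\ge s}$, set $r_j=(h(P_j)-s)/2$. Its image under $\xi_k$ is obtained by applying, for $j=k,k-1,\dots,1$ in turn, the moves $F_j^{r_j},F_{j+1}^{r_j},\dots,F_k^{r_j}$ in this order.
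\end{definition}

Thus $\xi_1=\xi$, and $\xi_k$ takes $\binom{k+1}{2}$ passes over the paths. For $s=0$ and $(r_1,r_2,r_3)=(2,1,0)$, the rounds $j=2$ and $j=1$ give for instance
$$(UUUU,UUDU,UDUD)\mapsto(UUUU,UUDD,UDDU)\mapsto(UUDD,UDDU,DDUU).$$

\begin{theorem}\label{thm:xi}
The map $\xi_k$ is a bijection from $\P_{n,\ge s}$ to $\G_{n,s}$. Its inverse applies, for $j=1,\dots,k$ in turn, the moves $E_k,E_{k-1},\dots,E_j$.
\end{theorem}

A {\em peak} is an occurrence of $UD$ in a path. The map $\xi$ preserves peaks, but $\xi_k$ in general does not. Applying the same moves to a different encoding of the tuples, which we describe in Section~\ref{sec:peaks}, we obtain the following.

\begin{theorem}\label{thm:peaks}
There is an explicit bijection between $\P_{n,\ge s}$ and $\G_{n,s}$ that preserves the total number of peaks of the $k$ paths.
\end{theorem}

\subsection{The bijection $\beta$ for paths in a strip}\label{sec:beta}

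Let $\B_b$ be the set of semistandard Young tableaux with $k$ rows of length $b$ and entries in $[2k]=\{1,\dots,2k\}$. We need three kinds of such tableaux.
\begin{itemize}
\item The $t$-th steps of a $k$-tuple of paths determine a column $C_t\in\B_1$. It contains $i$ if the $t$-th step of $P_i$ is $U$, and $2k+1-i$ if it is $D$.
\item For $b\ge w_1\ge\dots\ge w_k\ge0$, let $T_{b,w}\in\B_b$ be the tableau whose $i$-th row starts with $w_i$ copies of $i$, and in which each column is completed with $k+1,k+2,\dots$ from top to bottom.
\item For $T\in\B_b$, let $T^\vee\in\B_b$ be obtained by complementing each column in $[2k]$ and reversing the order of the columns.
\end{itemize}
Write $T\cdot T'$ for the result of row-inserting the reading word of $T'$ into $T$. A product of two rectangular Schur functions is multiplicity-free. Hence, for each $(T,T')\in\B_b\times\B_c$, there is exactly one $(S,S')\in\B_c\times\B_b$ with $T'\cdot T=S'\cdot S$. The bijection $R:(T,T')\mapsto(S,S')$ is known as the {\em combinatorial $R$-matrix}.

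\begin{definition}
Consider a tuple in $\St_{n,L}(a,b;c,d)$, where $P_i$ starts at height $a-b+2w_i$ and ends at height $d-c+2z_i$. Its image under $\beta$ is obtained as follows.
\begin{enumerate}
\item Encode the tuple as the sequence $(T_{b,w},C_1,\dots,C_n,T_{c,z}^\vee)$.
\item Applying $R$ to adjacent terms, move the term in $\B_b$ to the right end, and then move the term in $\B_c$ to the left end.
\item Decode the resulting sequence as in step~1, with $b$ and $c$ interchanged.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:strip}
For all $k\ge1$, $n\ge0$ and $0\le a,b,c,d\le L$, the map $\beta$ is a well-defined bijection from $\St_{n,L}(a,b;c,d)$ to $\St_{n,L}(a,c;b,d)$.
\end{theorem}

Since $I(a,b)=I(b,a)$, this proves~\eqref{eq:main}. For $k=1$, a tableau in $\B_b$ is a box holding $b$ steps. When $R$ moves it past a step, the box trades that step for an opposite one if it has any. For example, with $L=4$ and a box that initially holds $UU$, the path $DDUUUD$ from height $2$ to height $2$ becomes the path $UUDDUU$ starting at height $0$.

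\begin{corollary}\label{cor:strip}
In the strip $0\le y\le L$, and for $0\le b,d\le L$, nested $k$-tuples of paths from height $b$ to height $d$ are in bijection with nested $k$-tuples of paths that start at height $0$ and end in $I(b,d)$.

In particular, for $L\ge1$, the tuples in $\P_n$ that stay weakly below $y=L$ are in bijection with the tuples in $\G_{n,\delta_n}$ that stay in the strip $-\lfloor L/2\rfloor\le y\le\lceil L/2\rceil$.
\end{corollary}

\begin{proof}
Take $a=c=0$ in Theorem~\ref{thm:strip}. If $b=\lfloor L/2\rfloor$ and $d=b+\delta_n$, then $I(b,d)$ consists of all heights in $[0,L]$ with the parity of $n$.
\end{proof}

Equation~\eqref{eq:proctor} is the case $b=(n-s)/2$, $d=(n+s)/2$, $L=n$, in which the strip does not constrain the paths from $b$ to $d$.

\section{Walks in chambers and alcoves}\label{sec:walks}

A $k$-tuple of paths can be seen as a walk $t\mapsto(P_1(t),\dots,P_k(t))$ in $\Z^k$ with steps in $\{1,-1\}^k$. The tuples in $\G_{n,s}$, $\M_{n;\mu}$ and $\P_n$ are then walks in the Weyl chambers
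$$x_1\ge\dots\ge x_k,\qquad x_1\ge\dots\ge x_{k-1}\ge|x_k|,\qquad x_1\ge\dots\ge x_k\ge0,$$
of types $A$, $D$ and $B$. For $k=2$ these are, after a rotation, the half-plane, the quadrant and the octant of~\cite{Eli}. His three-way correspondence extends to every dimension.

\begin{corollary}\label{cor:three}
For $k\ge2$, there are explicit bijections between the following sets of $n$-step walks from the origin:
\begin{enumerate}
\item walks in the type $B$ chamber that end anywhere;
\item walks in the type $D$ chamber whose endpoint $\mu$ satisfies $\mu_1=\mu_2$, $\mu_3=\mu_4,\dots$, with $\mu_k=\delta_n$ if $k$ is odd;
\item walks in the type $A$ chamber that end at $(\delta_n,\dots,\delta_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For such $\mu$, the set $\P_{n;\mu}$ consists of the tuples in $\P_n$ with $h(P_i)=\mu_i$ for all even $i$. These sets partition $\P_n$, so Theorems~\ref{thm:phi} and~\ref{thm:xi} apply.
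\end{proof}

Tuples in a strip are walks in the alcove $L\ge x_1\ge\dots\ge x_k\ge0$. For $k=2$, put $P_1=x+y$ and $P_2=x-y$. Corollary~\ref{cor:strip} then concerns walks with unit steps in the four coordinate directions, confined to the triangle $0\le y\le x\le L-y$. Those that start at the origin and end anywhere correspond to those from $(\lfloor L/2\rfloor,0)$ to $(\lfloor L/2\rfloor+\delta_n,0)$.

\section{Connections to work in the literature}\label{sec:related}

\subsection{Plane partitions and partially ordered sets}

Posets with the same order polynomial are called {\em doppelg\"angers} in~\cite{HPPW}. If the set $\mathcal{S}^{(1)}_{n,L}(a,b;c,d)$ is nonempty, it is a distributive lattice under the pointwise order. It is therefore the lattice of order ideals of a poset $X_{n,L}(a,b;c,d)$, whose elements are the cells between the lowest and the highest path (including half-cells at the two ends). Nested $k$-tuples correspond to plane partitions on this poset with entries at most $k$. Theorem~\ref{thm:strip} thus gives the following.

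\begin{corollary}
Whenever they are defined, the posets $X_{n,L}(a,b;c,d)$, $X_{n,L}(a,c;b,d)$ and $X_{n,L}(a,d;b,c)$ are doppelg\"angers.
\end{corollary}

Proctor's pair, consisting of a rectangle and a shifted trapezoid, is the case $a=c=0$ and $L=n=b+d$.

The {\em down-degree} of a nested tuple of order ideals is the total number of their maximal elements. Hopkins~\cite{Hop} conjectured that this statistic is equidistributed on the two members of each doppelg\"anger pair of~\cite{HPPW}. As we recall in Section~\ref{sec:peaks}, Theorem~\ref{thm:peaks} is this statement for the rectangle and the trapezoid. We have not found a proof of it in the literature. It can be read as an identity for last passage percolation with geometric weights. In that form, the case $s\le1$ goes back to Baik and Rains~\cite{BR}, and Barraquand and Wang~\cite{BW} proved an analogue for the log-gamma polymer by analytic methods.

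\subsection{Corridor paths}

The second statement of Corollary~\ref{cor:strip} for $k=1$ is Cigler's identity~\cite{Cigler}. Dershowitz's theorem~\cite[Theorem 1]{Der} exchanges the starting height of a single path with the size of the window where it ends. It is contained in the case $k=1$, $a=0$ of Theorem~\ref{thm:strip}. We know of no earlier version of these identities for $k\ge2$ paths between two walls.

\subsection{Representations and crystals}

Tuples in $\P_n$ are the highest weight elements in a tensor power of the spin crystal of $\mathfrak{so}_{2k+1}$; see for example~\cite{PPSS}. From this viewpoint, the equality of cardinalities in Theorem~\ref{thm:phi} is the classical branching rule from $\mathfrak{so}_{2k+1}$ to $\mathfrak{so}_{2k}$, and our contribution is the bijection. The moves $E_i$ are Pitman transforms, and Lemmas~\ref{lem:move} and~\ref{lem:insert} below are the path version of Schensted insertion~\cite{OC,BBO}. We include their proofs for completeness. The first step of $\varphi$, and the idea of following it by a move, are Elizalde's.

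For $L\ge a+b$, the window $I(a,b)$ describes Okada's decomposition~\cite{Okada} of a product of two rectangular characters of $\mathfrak{so}_{2k+1}$. The equality~\eqref{eq:main} without the upper wall is implicit in that result. Our proof of Theorem~\ref{thm:strip} uses the affine crystal structure on rectangular tableaux~\cite{KMN,Shi}. It borrows the idea of level restriction from~\cite{SS}, and that of passing to the fixed points of a diagram automorphism from~\cite{OSS}. For $k=1$, the box in Section~\ref{sec:beta} is the carrier of Takahashi and Matsukidaira~\cite{TM}.

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Moves and insertion}

It will be useful to work with {\em curves}, meaning continuous functions on $[0,n]$ that vanish at $0$. For two curves $A$ and $B$, set
$$\chi(t)=\max_{u\le t}\,(B-A)(u),\qquad E(A,B)=(A+\chi,\,B-\chi).$$
We call $\chi(n)$ the {\em amount} of this move.

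\begin{lemma}\label{lem:move}
The map $(A,B)\mapsto(E(A,B),\chi(n))$ is a bijection onto the triples $(A',B',\gamma)$ with $A'\ge B'$ and $0\le\gamma\le h(A')-h(B')$. Its inverse is determined by
\begin{equation}\label{eq:chi}
\chi(t)=\min\Big(\gamma,\ \min_{u\ge t}\,(A'-B')(u)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $A'-B'=A-B+2\chi\ge\chi$, and $\chi$ is nonnegative and nondecreasing. This gives the stated inequalities and ``$\le$'' in~\eqref{eq:chi}. If $\chi(t)<\gamma$, let $u$ be the last point with $\chi(u)=\chi(t)$. Then $(B-A)(u)=\chi(u)$, so $(A'-B')(u)=\chi(t)$. This proves~\eqref{eq:chi}.

Conversely, given a triple, define $\chi$ by~\eqref{eq:chi} and put $A=A'-\chi$, $B=B'+\chi$. Then $\chi$ is a nondecreasing curve with $\chi(n)=\gamma$, and $B-A\le\chi$. For each $t$, at the first point $u$ with $\chi(u)=\chi(t)$ we have $(A'-B')(u)=\chi(u)$, so $(B-A)(u)=\chi(t)$. Hence $\chi$ is the running maximum of $B-A$.
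\end{proof}

On a $k$-tuple of curves, let $E_i$ for $i<k$ apply $E$ to $(P_i,P_{i+1})$, and let $E_k$ replace $P_k$ by the first component of $E(P_k,-P_k)$. For lattice paths, $\chi$ grows by $2$ along each unmatched $D$ and is constant elsewhere, so these are the moves of Section~\ref{sec:bij}. Their amounts are even, and undoing $E_i$ with amount $2r$ is the move $F_i^r$.

To {\em insert} a curve $Z$ into a nested tuple $Y=(Y_1,\dots,Y_m)$, we apply $E_m,\dots,E_1$ to $(Y_1,\dots,Y_m,Z)$. Call the result $W=(W_1,\dots,W_{m+1})$.

\begin{lemma}\label{lem:insert}
Fix $\eta_1\ge\dots\ge\eta_m$. Insertion is a bijection from the pairs $(Y,Z)$, where $Y$ is nested with $h(Y_i)=\eta_i$ and $Z$ is arbitrary, to the nested tuples $W$ with $h(W_i)\ge\eta_i\ge h(W_{i+1})$ for all $i$. Moreover, $W_i\ge Y_i\ge W_{i+1}$, and the amount of $E_i$ is $\gamma_i=\sum_{l\le i}(h(W_l)-\eta_l)$.
\end{lemma}

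\begin{proof}
Let $\chi_i$ be the function used by $E_i$, and let $\chi_0=0$. Then $W_i=Y_i+\chi_i-\chi_{i-1}$ for $i\le m$, which gives the formula for $\gamma_i$ and hence injectivity. The definition of $\chi_i$ gives $W_{i+1}\le Y_i$. For $i\ge2$, the function $\chi_{i-1}$ is the running maximum of $Y_i+\chi_i-Y_{i-1}\le\chi_i$. Thus $\chi_{i-1}\le\chi_i$ and $W_i\ge Y_i$. The same holds for $i=1$ because $\chi_1\ge0$.

Given $W$ as in the statement, undo $E_1,\dots,E_m$ with amounts $0=\gamma_0\le\gamma_1\le\dots\le\gamma_m$. The $i$-th step acts on the nested pair $(W_i+\chi_{i-1},W_{i+1})$. Lemma~\ref{lem:move} applies, because $\eta_i\ge h(W_{i+1})$ is equivalent to $\gamma_i\le h(W_i)+\gamma_{i-1}-h(W_{i+1})$. By~\eqref{eq:chi},
$$\chi_{i-1}\le\chi_i\le W_i+\chi_{i-1}-W_{i+1}.$$
So $Y_i=W_i+\chi_{i-1}-\chi_i$ lies between $W_{i+1}$ and $W_i$, and $Y$ is nested.
\end{proof}

If $\eta_i\equiv n\pmod2$ for all $i$, this bijection restricts to lattice paths, since all the amounts are then even.

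\subsection{Proof of Theorem~\ref{thm:phi}}

In this subsection, functions are evaluated only at integers. For a path $Q$, let $Q'$ be the result of step~1 of $\varphi$. Let $\rho(t)$ be twice the number of {\em lower returns}, that is, steps from height $-1$ to height $0$, among the first $t$ steps of $Q$. The paths $Q'$ and $|Q|$ differ exactly at these steps, so $Q'=|Q|+\rho$. The next lemma extends~\cite[Lemma 4]{Eli}.

\begin{lemma}\label{lem:rho}
The value $\rho(t)$ is the largest even integer not exceeding $\min(\rho(n),\min_{u\ge t}Q'(u))$. For every integer $m\equiv n\pmod 2$, the map $Q\mapsto Q'$ is a bijection from paths ending at height $m$ to nonnegative paths ending at height at least $|m|$.
\end{lemma}

\begin{proof}
For $u\ge t$ we have $Q'(u)\ge\rho(u)\ge\rho(t)$. If $\rho(t)<\rho(n)$, then $Q'(u)=\rho(t)+1$ at the point $u\ge t$ where the next lower return begins. This proves the first claim.

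Consequently, $Q'$ and $\rho(n)=h(Q')-|m|$ determine $\rho$, and with it $|Q|$ and the lower returns. A completed excursion of $Q$ away from the $x$-axis is negative exactly when it ends with a lower return, and an unfinished one has the sign of $m$. So the map is injective, and the two sets have the same size because of $\xi$.
\end{proof}

Let $Y=(P_1,\dots,P_{k-1})$ be nested with ending heights $\mu_1,\dots,\mu_{k-1}$, and let $Q$ be any path ending at $\mu_k$. Insert $Q'$ into $Y$ to obtain $W$. Then $W_k=Q'-\chi$, where $\chi$ is the running maximum of $Q'-P_{k-1}$. Both $\chi$ and $\rho$ are nondecreasing and take even values. Therefore
\begin{align*}
|Q|\le P_{k-1}&\iff Q'-P_{k-1}\le\rho\iff\chi\le\rho\\
&\iff\chi\le Q'\text{ and }\chi(n)\le\rho(n)\iff W_k\ge0\text{ and }h(W_k)\ge|\mu_k|,
\end{align*}
where the third equivalence is the first claim of Lemma~\ref{lem:rho}. By Lemmas~\ref{lem:insert} and~\ref{lem:rho}, it follows that $\varphi$ maps $\M_{n;\mu}$ injectively into $\P_{n;\mu}$.

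Now let $W\in\P_{n;\mu}$. By Lemma~\ref{lem:insert}, it arises by inserting a path $Z$ into a nested tuple $Y$ with ending heights $\mu_1,\dots,\mu_{k-1}$. Since $Z\ge W_k$, the path $Z$ is nonnegative and ends at height at least $|\mu_k|$. Hence $Z=Q'$ for some $Q$ ending at $\mu_k$, and the equivalences above show that $(Y,Q)\in\M_{n;\mu}$.\qed

\subsection{Proof of Theorem~\ref{thm:xi}}

We call the sequence of moves $E_k,E_{k-1},\dots,E_j$ {\em round} $j$. The idea is to merge a tuple with its mirror image.

\begin{lemma}\label{lem:merge}
Let $s\ge0$. Performing rounds $1,\dots,k$ is a bijection from nested $k$-tuples of curves ending at $s$ to nested $k$-tuples of nonnegative curves ending at heights $\lambda_1\ge\dots\ge\lambda_k\ge s$. When round $j$ begins, the last curve ends at $s$, and every move of that round has amount $\lambda_j-s$.
\end{lemma}

\begin{proof}
Consider stacks $(Y_1,\dots,Y_k,Z_1,\dots,Z_k)$, where $Y$ is nested and ends at $s$, and $Z$ is nested and ends at $-s$. For $1\le i,j\le k$, let $\tau_{ij}$ apply $E$ in positions $k-i+j$ and $k-i+j+1$. To {\em merge} the stack, perform all the $\tau_{ij}$ in an order that extends the product order on the pairs $(i,j)$. Incomparable pairs act on disjoint positions, so the result $W$ does not depend on the order. The {\em mirror symmetry} $(X_1,\dots,X_{2k})\mapsto(-X_{2k},\dots,-X_1)$ exchanges $\tau_{ij}$ with $\tau_{ji}$ and preserves amounts, so it commutes with merging.

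We claim that merging is a bijection onto the nested $2k$-tuples $W$ with
\begin{equation}\label{eq:ends}
h(W_j)=s+\gamma_j=-h(W_{2k+1-j})\quad(1\le j\le k)\qquad\text{for some }\gamma_1\ge\dots\ge\gamma_k\ge0,
\end{equation}
and that $\tau_{ij}$ has amount $\gamma_{\min(i,j)}$.

Perform the moves in groups $(\tau_{1j},\dots,\tau_{kj})$ for $j=1,\dots,k$. Group $j$ inserts $Z_j$ into the tuple in positions $j,\dots,k+j-1$. By Lemma~\ref{lem:insert} and induction on $j$, it leaves a nested tuple in positions $j,\dots,k+j$. So $W_k\ge\dots\ge W_{2k}$, and by mirror symmetry $W_1\ge\dots\ge W_{k+1}$. Thus $W$ is nested.

After the first group, Lemma~\ref{lem:insert} forces the curves in positions $2,\dots,k$ to end at $s$. Hence all the $\tau_{i1}$ have the same amount $\gamma_1$, and $h(W_1)=s+\gamma_1$. By mirror symmetry the $\tau_{1j}$ have amount $\gamma_1$ too. Once all the $\tau_{i1}$ and $\tau_{1j}$ have been performed, positions $2,\dots,2k-1$ hold a stack of the original kind with $k-1$ in place of $k$, and the remaining moves merge it. Induction on $k$ gives~\eqref{eq:ends} and the amounts. In particular $W$ determines the amounts, so merging is injective.

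Conversely, let $W$ be nested and satisfy~\eqref{eq:ends}. We undo groups $k,\dots,1$ in turn. Suppose that positions $j,\dots,k+j$ hold a nested tuple with first curve $W_j$ and ending heights
$$(s+\gamma_j,\ s^{k-j},\ -s-\gamma_j,\dots,-s-\gamma_1),$$
where $s^{k-j}$ stands for $k-j$ copies of $s$. This is true for $j=k$. Lemma~\ref{lem:insert} applies with $\eta=(s^{k-j+1},-s-\gamma_{j-1},\dots,-s-\gamma_1)$, and it undoes each $\tau_{ij}$ with amount $\gamma_{\min(i,j)}$. The resulting $k$-tuple is nested and lies weakly below $W_j$. If $j>1$, it also lies weakly below $W_{j-1}$, so the supposition holds for $j-1$. At the end, the first $k$ curves are nested and end at $s$. The mirror argument undoes the same moves with the same amounts in another admissible order, and shows that the last $k$ curves are nested and end at $-s$. This proves the claim.

Finally, we restrict to mirror-symmetric stacks. A symmetric $2k$-tuple is nested exactly when its upper half is nested and nonnegative. Order the moves so that, for $j=1,\dots,k$, we perform $\tau_{jj}$ and then the pairs $\tau_{ij},\tau_{ji}$ for $i=j+1,\dots,k$. The stack remains symmetric, and its upper half undergoes rounds $1,\dots,k$.
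\end{proof}

The moves $E_i$ send lattice paths to lattice paths. For a tuple in $\P_{n,\ge s}$, the amounts $\lambda_j-s=2r_j$ are even, so undoing round $j$ consists of the moves $F_j^{r_j},\dots,F_k^{r_j}$. Theorem~\ref{thm:xi} follows.\qed

\subsection{Proof of Theorem~\ref{thm:peaks}}\label{sec:peaks}

Let $q=(n-s)/2$ and $p=q+s$. We may assume that $q\ge1$. We pass from tuples to fillings and from fillings to words, and then we apply Lemma~\ref{lem:merge}.

\medskip\noindent{\bf Fillings.}
A {\em filling} of a poset assigns nonnegative integers to its elements so that the sum along any chain is at most $k$. Its {\em weight} is the sum of all entries. Nested $k$-tuples of order ideals are in bijection with fillings, by recording for each element the number of ideals in which it is maximal~\cite[Theorem 3.2]{Sta}. The weight of the filling is the down-degree of the tuple.

Paths ending at $s$ are order ideals of the rectangle $[q]\times[p]$, and peaks are their maximal elements. Nonnegative paths ending at height at least $s$ are order ideals of the trapezoid
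$$\Theta=\{(i,j):1\le i\le q,\ i\le j\le n-i\}$$
with the componentwise order: if the $i$-th $D$ is step number $x$, then the ideal has $n+1-x$ cells in row $i$. The maximal elements correspond to the maximal runs of $D$s, and hence to the peaks. So we need a weight-preserving bijection between fillings of the rectangle and fillings of $\Theta$.

\medskip\noindent{\bf Words.}
A word over $1<\dots<k<\bar k<\dots<\bar1$ defines a walk in $\Z^k$ from the origin, where $i$ increases the $i$-th coordinate by one and $\bar\imath$ decreases it by one. Interpolating linearly, we view the coordinates as $k$ curves. A {\em rise} (resp.\ {\em fall}) is a strictly increasing, possibly empty word of unbarred (resp.\ barred) letters. A concatenation of rises and falls has nested coordinates if and only if the position after each rise or fall is weakly decreasing.

Let $\W$ be the set of sequences consisting of $q$ pairs (rise, fall) followed by $s$ falls, whose concatenation has nested coordinates. Let $\W^0\subseteq\W$ contain those that end at the origin. Let $\W^+\subseteq\W$ contain those whose coordinates stay nonnegative and end at even integers.

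We use the RSK correspondence for a Ferrers diagram $F$~\cite{Knuth,Kra}. It is a bijection between arrays of nonnegative integers on $F$ and sequences of partitions indexed by the lattice points $(i,j)$ on the outer border of $F$. These sequences start and end with the empty partition, gain a horizontal strip when $i$ increases, and lose one when $j$ decreases. Transposing the array reverses the sequence. The partition at $(i,j)$ is the RSK shape of the subarray $[i]\times[j]$. Its size is the sum of that subarray, and its first part is the largest sum along a chain in it. If the subarray is symmetric, the number of odd columns of the partition equals its trace. For a filling, all first parts are at most $k$, so the conjugate partitions are vectors in $\Z^k$ and the strips become rises and falls.

A filling of the rectangle with weight $N$ thus gives $q$ rises followed by $p$ falls, with $2N$ letters in all, which return to the origin. Nonnegativity is automatic here. We reorder these to obtain an element of $\W^0$ with $2N$ letters, by repeating the following Bender--Knuth exchange in a fixed order. Suppose that a rise and then a fall lead from $\kappa$ to $\kappa'$. The coordinates with $\kappa_i\ne\kappa'_i$ move only once. In each maximal interval of coordinates where $\kappa_i=\kappa'_i$ has a constant value, the first $r$ go up and come back, where $r$ can be any number from $0$ to the size of the interval. We let the last $r$ go down and come back instead. This bijectively replaces (rise, fall) by (fall, rise), keeping the number of letters.

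Next, reflect a filling of $\Theta$ with weight $N$ to obtain a symmetric array on $F=\{(i,j):i+j\le n,\ \min(i,j)\le q\}$. The map $(i,j)\mapsto(\min(i,j),\max(i,j))$ sends chains to chains, so the largest sum along a chain does not change. The array is encoded by the half of the border from $(0,n-1)$ to $(q,q)$. This gives a nonnegative nested walk with $q$ rises separated by $q-1$ falls, followed by $s$ falls. There is exactly one further fall that makes all coordinates even, and appending it gives a bijection onto $\W^+$.

To count letters, let $N'$ be the sum of the entries below the diagonal in $[q]\times[q]$. The rises have $N+N'$ letters, this being the sum of the first $q$ rows. The final coordinates add up to $2N'$, which is the sum of $[q]\times[q]$ minus its trace. So the falls have $N-N'$ letters, and there are $2N$ letters in all.

\medskip\noindent{\bf Moves.}
It remains to find a length-preserving bijection from $\W^0$ to $\W^+$. We apply Lemma~\ref{lem:merge}, with ending height $0$, to the coordinates of words. For $i<k$, the move $E_i$ treats $i$ and $\overline{i+1}$ as $U$s, and $i+1$ and $\bar\imath$ as $D$s. The move $E_k$ treats $k$ as $U$ and $\bar k$ as $D$. In both cases each unmatched $D$ is replaced by its predecessor in the alphabet. The amount is the number of letters changed if $i<k$, and twice that number if $i=k$. So the lemma restricts to a bijection from nested words ending at the origin to nonnegative nested words ending at even heights.

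The moves preserve the set of positions of strict ascents. Indeed, change the unmatched $D$s one at a time from right to left, and let $x$ be the letter being replaced by its predecessor $x^-$. Only neighbors equal to $x$ or $x^-$ matter. The left neighbor is not $x^-$, since $x$ is unmatched, and the right neighbor is not $x$, since $x$ is the rightmost unmatched $D$. The remaining factors $xx$ and $xx^-$ become $xx^-$ and $x^-x^-$, and none of these is an ascent.

An element of $\W$ is a nested word cut into $q+s$ strictly increasing blocks, the last $s$ of which have only barred letters. We keep the cuts in place, so the blocks remain strictly increasing. Undoing a move never removes a bar. In the forward direction only $E_k$ can remove one. When $E_k$ is applied, the last coordinate ends at $0$ and is nonincreasing along the last $s$ blocks. It is therefore nonnegative there, and these blocks contain no unmatched $D$. Hence $\W^0$ is mapped onto $\W^+$.\qed

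\subsection{Proof of Theorem~\ref{thm:strip}}

Indices are taken modulo $2k$ in this subsection. For $T\in\B_b$, let $t_i$ be the number of entries equal to $i$. For $1\le i<2k$, read the columns of $T$ from right to left, each from top to bottom, writing $U$ for each $i$ and $D$ for each $i+1$. Let $\eps_i(T)$ and $\eps_i^*(T)$ be the numbers of unmatched $D$s and unmatched $U$s. These are the usual string lengths for the crystal operators $e_i$ and $f_i$. Let $\pr$ denote promotion, which on a single column adds $1$ to each entry modulo $2k$. Put $\eps_0=\eps_1\circ\pr$ and $\eps_0^*=\eps_1^*\circ\pr$. For all $i$ we have $\eps_i^*(T)=\eps_i(T)+t_i-t_{i+1}$, and we set
\begin{equation}\label{eq:tensor}
\eps_i(T,T')=\max\big(\eps_i(T),\ \eps_i(T')-(t_i-t_{i+1})\big).
\end{equation}

We use two known facts, from~\cite{KMN} and~\cite{Shi}. (The latter lists tensor factors in the opposite order.)
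\begin{enumerate}
\item[(A)] Promotion is a bijection of $\B_b$ that sends the content $(t_1,\dots,t_{2k})$ to $(t_{2k},t_1,\dots,t_{2k-1})$. It satisfies $\eps_{i+1}\circ\pr=\eps_i$ and $\eps^*_{i+1}\circ\pr=\eps^*_i$ for all $i$ modulo $2k$.
\item[(B)] The map $R$ is the unique isomorphism of $\mathfrak{gl}_{2k}$-crystals from $\B_b\otimes\B_c$ to $\B_c\otimes\B_b$, and it is also an isomorphism of affine crystals. In particular, it preserves the total content and $\eps_i(T,T')$ for all $i$, including $i=0$.
\end{enumerate}

Let $\sigma(T)$ be the Sch\"utzenberger evacuation of $T^\vee$. Complementation exchanges $e_i$ with $f_i$, and evacuation exchanges $e_i$ with $f_{2k-i}$. So $\sigma$ is an involution of $\B_b$ that exchanges $e_i$ with $e_{2k-i}$ for $1\le i<2k$, and $\sigma(T)$ has $b-t_{2k+1-i}$ entries equal to $i$. Call $T$ {\em symmetric} if $\sigma(T)=T$. In that case $\eps_i(T)=\eps_{2k-i}(T)$, likewise for $\eps_i^*$, and we define the {\em displacement} $v(T)\in\Z^k$ by
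$$v_i(T)=t_i-t_{2k+1-i}=2t_i-b.$$
We say that a symmetric tableau $T$ {\em fits} at $\lambda\in\Z^k$ if
\begin{equation}\label{eq:fit}
\eps_0(T)\le L-\lambda_1,\qquad 2\eps_i(T)\le\lambda_i-\lambda_{i+1}\quad(1\le i<k),\qquad\eps_k(T)\le\lambda_k.
\end{equation}
A {\em route} from $\lambda$ to $\mu$ is a sequence of symmetric tableaux whose displacements add up to $\mu-\lambda$, and in which each term fits at $\lambda$ plus the displacements of the earlier terms.

\begin{lemma}\label{lem:R}
The map $R$ is a bijection between routes from $\lambda$ to $\mu$ in $\B_b\times\B_c$ and routes from $\lambda$ to $\mu$ in $\B_c\times\B_b$.
\end{lemma}

\begin{proof}
The conjugate of $R$ by $\sigma\times\sigma$ is again an isomorphism of $\mathfrak{gl}_{2k}$-crystals, so it equals $R$ by~(B). Hence $R$ sends pairs of symmetric tableaux to such pairs. For symmetric $T$, the difference $t_i-t_{i+1}$ equals $-v_1(T)$ if $i=0$, equals $(v_i(T)-v_{i+1}(T))/2$ if $1\le i<k$, and equals $v_k(T)$ if $i=k$. By~\eqref{eq:tensor}, a symmetric pair $(T,T')$ is therefore a route from $\lambda$ exactly when~\eqref{eq:fit} holds with $\eps_i(T,T')$ in place of $\eps_i(T)$. By~(B), both this condition and the total displacement are preserved by $R$. The same applies to $R^{-1}$, which is the $R$-matrix for $\B_c\times\B_b$.
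\end{proof}

\begin{lemma}\label{lem:window}
The one-term routes in $\B_b$ that start at $(a,\dots,a)$ are the tableaux $T_{b,w}$ with $a-b+2w_i\in I(a,b)$ for all $i$. The one-term routes in $\B_b$ that end at $(a,\dots,a)$ are the tableaux $T_{b,w}^\vee$ for the same $w$. In both cases, the other endpoint has coordinates $a-b+2w_i$.
\end{lemma}

\begin{proof}
A symmetric tableau that fits at $(a,\dots,a)$ has $\eps_i=0$ for all $i\ne0,k$. This last condition means that the entries up to $k$ form a tableau of some shape $w$ with only $i$s in row $i$, and that the other entries form a Littlewood--Richardson filling of the complementary shape. That shape is a rotated partition, so the filling is unique. The tableaux satisfying the condition are thus the $T_{b,w}$.

The content of $T_{b,w}$ is $(w,\bar w)$, where $\bar w_i=b-w_{k+1-i}$. The map $\sigma$ preserves the condition and this content, so $T_{b,w}$ is symmetric, with $v_i=2w_i-b$. The first $w_k$ columns contain $k$ but not $k+1$, and the others contain $k+1$ but not $k$. Hence $\eps_k(T_{b,w})=b-w_k$. By~(A), the tableau $\pr^k(T_{b,w})$ has $\eps_i=0$ for $i\ne0,k$ and has content $(\bar w,w)$, so it is $T_{b,\bar w}$. Therefore
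$$\eps_0(T_{b,w})=\eps_k(T_{b,\bar w})=w_1.$$
It follows that $T_{b,w}$ fits at $(a,\dots,a)$ if and only if $w_k\ge b-a$ and $w_1\le L-a$. In terms of $\lambda_i=a-b+2w_i$, these inequalities and $w_k\ge0$, $w_1\le b$ read
$$\lambda_k\ge b-a,\qquad\lambda_1\le2L-a-b,\qquad\lambda_k\ge a-b,\qquad\lambda_1\le a+b.$$
This proves the first statement.

By the values of $t_i-t_{i+1}$ given in the proof of Lemma~\ref{lem:R}, a symmetric $T$ is a route ending at $(a,\dots,a)$ if and only if $\eps_0^*(T)\le L-a$, $\eps_k^*(T)\le a$, and $\eps_i^*(T)=0$ for $i\ne0,k$. We have $\eps_i^*(T^\vee)=\eps_i(T)$ for $1\le i<2k$. So the tableaux with $\eps_i^*=0$ for $i\ne0,k$ are the $T_{b,w}^\vee$, and $\eps_k^*(T_{b,w}^\vee)=b-w_k$. They too are determined by their contents. The arguments above then show that $T_{b,w}^\vee$ is symmetric, with $v_i=b-2w_i$, and that $\pr^k(T_{b,w}^\vee)=T_{b,\bar w}^\vee$. Hence $\eps_0^*(T_{b,w}^\vee)=w_1$, and we obtain the same conditions on $w$.
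\end{proof}

The symmetric tableaux in $\B_1$ are the columns that contain exactly one of $i$ and $2k+1-i$ for each $i$. These are the columns that encode steps, and the displacement is the vector of steps. For such a column:
\begin{itemize}
\item $\eps_0=1$ if $P_1$ goes up;
\item $\eps_i=1$, for $1\le i<k$, if $P_i$ goes down and $P_{i+1}$ goes up;
\item $\eps_k=1$ if $P_k$ goes down.
\end{itemize}
Otherwise these numbers are $0$. So~\eqref{eq:fit} says precisely that the step keeps the paths nested and inside the strip.

Together with Lemma~\ref{lem:window}, this shows that step~1 of $\beta$ identifies $\St_{n,L}(a,b;c,d)$ with the set of routes from $(a,\dots,a)$ to $(d,\dots,d)$ in $\B_b\times\B_1^{\,n}\times\B_c$. By Lemma~\ref{lem:R}, step~2 maps this set bijectively onto the set of routes with the same endpoints in $\B_c\times\B_1^{\,n}\times\B_b$. Step~3 identifies the latter with $\St_{n,L}(a,c;b,d)$.\qed

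\section{Open problems}\label{sec:open}

Theorems~\ref{thm:peaks} and~\ref{thm:strip} strengthen~\eqref{eq:proctor} in different ways, and we have not been able to combine them.

\begin{problem}
Is the distribution of the down-degree on $\St_{n,L}(a,b;c,d)$ symmetric in $a,b,c,d$?
\end{problem}

For $k=2$, $n=6$ and $L=4$, the parameters $(0,2;0,2)$ and $(0,0;2,2)$ both give the generating polynomial $1+7x+28x^2+47x^3+43x^4+9x^5+x^6$.

The maps $\varphi$ and $\xi_k$ act directly on paths, whereas $\beta$ passes through tableaux.

\begin{problem}
Find a bijection for Corollary~\ref{cor:strip} that only matches and flips steps, and that reduces to $\xi_k^{-1}$ when the strip does not constrain the paths from $b$ to $d$ and $b\le d$.
\end{problem}

\end{document}
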